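\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{col}{10pt}{10pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{col}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\renewenvironment{proof}{\noindent{\bf Proof:}\ }{\ $\blacksquare$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\begin{center}
{\LARGE\bf Jordan triples of harmonic forms and the second Betti number of geometrically formal manifolds}
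\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Riemannian metric on a closed $n$-manifold is called formal if all products of harmonic forms are harmonic. By a theorem of Kotschick, such a manifold has $b_2\leq n(n-1)/2$. We prove that $b_2\leq n$ when the fundamental group is finite or the Euler characteristic is non-zero. Products of 2-spheres show that this is the correct order of growth.

For formal K\"ahler metrics we find the optimal bound: a simply connected manifold of complex dimension $m$ with such a metric has $b_2\leq m$. We also show that no hyperk\"ahler manifold of known deformation type carries a formal Riemannian metric.

The harmonic 2-forms of a formal metric are a Jordan triple system. We show that every large simple factor of this system defines a transversely affine foliation. The remaining factors are bounded by means of Clifford and exterior algebras.
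\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Geometrically formal manifolds}

Throughout the paper, $M$ is a closed, connected, oriented manifold of real dimension $n$. A Riemannian metric identifies the cohomology of $M$ with the space of harmonic forms. Usually this identification does not respect products, and Sullivan noticed that the topology of $M$ may prevent it from doing so for any metric (\cite{Su}).

\begin{definition}
(\cite{K1}) A Riemannian metric is {\bf formal} if the wedge product of any two harmonic forms is harmonic. A manifold admitting a formal metric is {\bf geometrically formal}.
\end{definition}

Compact symmetric spaces, flat manifolds and rational homology spheres are geometrically formal, and so are their products. The problem of finding the topological restrictions on such manifolds, and eventually of classifying them, is discussed in \cite{K1} and \cite{K2}. The basic restriction is the following.

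\begin{theorem}\label{Kot}
(Kotschick, \cite{K1}) The harmonic forms of a formal metric have constant length. Consequently, a geometrically formal manifold satisfies $b_i(M)\leq\binom ni$. $\blacksquare$
\end{theorem}

Tori attain this bound. For simply connected manifolds one expects much less: the product of 2-spheres has only $b_2=n/2$, and in dimension 4 this value is maximal (\cite{K1}).

Harmonic 2-forms of formal K\"ahler metrics were studied by Nagy (\cite{N}), who found restrictions on $b_2$ in complex dimension 3 and proved the next theorem.

\begin{theorem}\label{Nagy}
(Nagy, \cite{N}) For a formal K\"ahler metric $g$, the harmonic $(2,0)$-forms are parallel, and the harmonic $(1,1)$-forms are spanned by almost K\"ahler forms compatible with $g$. $\blacksquare$
\end{theorem}

Grosjean and Nagy extended the spectral theory of harmonic 2-forms to arbitrary formal metrics, and showed that $b_2=\binom n2$ forces the metric to be flat (\cite{GN}). Other work concerns particular classes, such as homogeneous spaces and biquotients (\cite{KT}) and flag manifolds (\cite{Fl}); see also \cite{BC} for formal K\"ahler metrics. Products of harmonic forms on hyperk\"ahler manifolds were considered by Huybrechts (\cite{H}) and Nagy (\cite{N}), in both cases for K\"ahler metrics. To our knowledge, no bound on $b_2$ of order smaller than $n^2$ was known for simply connected manifolds, even when the formal metric is K\"ahler.

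\subsection{Jordan triple systems}

We recall the algebraic facts which are used in the proofs.

\begin{definition}
A {\bf triple} is a complex vector space of matrices closed under the product
\[
\{x,y,z\}=\tfrac12(xy^*z+zy^*x).
\]
An element $e$ with $ee^*e=e$ is a {\bf tripotent}. Elements $x,y$ are {\bf orthogonal} if $\{x,x,y\}=0$, or, equivalently, $x^*y=0$ and $yx^*=0$.
\end{definition}

\begin{theorem}\label{Cartan}
(\cite{L}) A triple is the orthogonal direct sum of its simple ideals. Each of them is isomorphic to one of the following {\bf Cartan factors}:
\begin{itemize}
\item ${\rm I}_{p,q}$, the $p\times q$ matrices, where either $p=1$, or $2\leq p\leq q$ and $q\geq3$;
\item ${\rm II}_p$, the skew $p\times p$ matrices, $p\geq5$;
\item ${\rm III}_p$, the symmetric $p\times p$ matrices, $p\geq3$;
\item ${\rm IV}_k$, $k\geq 3$, the {\bf spin factor}: the space $\C^k$ with quadratic form $Q(x)=x\cdot x$ and product $\{x,y,z\}=(x\cdot\bar y)z+(z\cdot\bar y)x-(x\cdot z)\bar y$. $\blacksquare$
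\end{itemize}
\end{theorem}

We shall also use ${\rm III}_2$, which is isomorphic to ${\rm IV}_3$. The matrix realizations of Cartan factors are described by their universal enveloping ternary rings.

\begin{theorem}\label{reps}
(\cite{BW}, \cite{BFT}) Consider a triple homomorphism from a Cartan factor to a space of matrices. Up to unitary changes of basis in the source and the target, it is a direct sum of a zero block and blocks of the following kinds:
\begin{itemize}
\item $x$, for ${\rm II}_p$, $p\geq5$, and for ${\rm III}_p$;
\item $x$ and $x^t$, for ${\rm I}_{p,q}$ with $p,q\geq2$;
\item $x\wedge\cdot:\Lambda^{j-1}\C^q\to\Lambda^j\C^q$, $1\leq j\leq q$, for ${\rm I}_{1,q}$. $\blacksquare$
\end{itemize}
\end{theorem}

\subsection{Main results: affine foliations and bounds on the second Betti number}

Our first result says that quadratic growth of $b_2$ always comes from an affine structure.

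\begin{theorem}\label{structure}
A geometrically formal manifold $M$ has a transversely affine foliation of some codimension $\ell\geq0$ such that
\[
b_2(M)\leq\binom\ell2+n-\ell .
\]
If $\ell>0$, then $\pi_1(M)$ is infinite and $\chi(M)=0$.
\end{theorem}
\begin{proof}
Subsection \ref{topology}.
\end{proof}

\begin{corollary}\label{linear}
Let $M$ be geometrically formal, and assume that $\pi_1(M)$ is finite or $\chi(M)\neq0$. Then $b_2(M)\leq n$. $\blacksquare$
\end{corollary}

Products of spheres give simply connected examples with $b_2\geq(n-3)/2$ in every dimension $n\geq2$. Thus Corollary \ref{linear} determines the order of growth. We do not know the best constant for arbitrary metrics (Question \ref{half}). For K\"ahler metrics we do.

\begin{theorem}\label{Kahler}
Let $M$ be a compact complex manifold of dimension $m$ with a formal K\"ahler metric. If $\pi_1(M)$ is finite or $\chi(M)\neq0$, then $h^{1,1}(M)\leq m$. If $M$ is simply connected, then $b_2(M)\leq m$. Both bounds are attained by $(\C P^1)^m$.
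\end{theorem}
\begin{proof}
Subsection \ref{kahler}.
\end{proof}

In the last result the metric is again arbitrary.

\begin{theorem}\label{HK}
A hyperk\"ahler manifold deformation equivalent to a Hilbert scheme of points on a K3 surface, to a generalized Kummer variety, or to one of the two O'Grady manifolds is not geometrically formal.
\end{theorem}
\begin{proof}
Subsection \ref{hyper}.
\end{proof}

\section{Harmonic 2-forms and transversely affine foliations}

In Subsection \ref{linalg} we divide the Cartan factors of 2-forms into small and large ones. In Subsection \ref{flatness} we prove that the large factors of harmonic forms are flat. The remaining subsections contain the applications.

\subsection{Cartan factors of 2-forms on vector spaces}\label{linalg}

Let $V$ be a Hermitian vector space. A unitary basis identifies $\Lambda^2V$ with the triple of skew matrices, and the triple product does not depend on this basis. The {\bf support} of a set of elements of $\Lambda^\bullet V$ is the smallest subspace $U$ such that $\Lambda^\bullet U$ contains them. The support of a 2-form is the image of its matrix. Therefore orthogonal 2-forms have orthogonal supports.

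\begin{definition}
(\cite{SV}) A $k$-dimensional subspace $H\subset\Lambda^2U$ is a {\bf non-degenerate $k$-symplectic structure} if there is a non-degenerate quadratic form $Q$ on $H$ with the following property. A non-zero $\alpha\in H$ has rank $\dim U$ when $Q(\alpha)\neq0$, and rank $\frac12\dim U$ when $Q(\alpha)=0$.
\end{definition}

\begin{proposition}\label{Clifford}
(Soldatenkov--Verbitsky, \cite[\S2.1]{SV}) Let $H$ be such a structure, and fix $\omega\in H$ with $Q(\omega)=-1$. Then $(\omega^{-1}\alpha)^2=Q(\alpha)$ for all $\alpha$ which are $Q$-orthogonal to $\omega$. This defines an action of the complex Clifford algebra on $k-1$ generators, and $\dim U$ is divisible by $2^{\lfloor(k-1)/2\rfloor}$. $\blacksquare$
\end{proposition}

\begin{lemma}\label{spin}
A spin factor $H\subset\Lambda^2V$ of dimension $k$ is a non-degenerate $k$-symplectic structure on its support $U$, and $\dim U$ is divisible by 4.
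\end{lemma}
\begin{proof}
The minimal tripotents of ${\rm IV}_k$ are the vectors $(u+\sqrt{-1}v)/2$ with $u,v\in\R^k$ orthonormal. They form a connected set. Since $\rk e=\tr ee^*$ for a tripotent, they all have the same rank, which is an even number $2r$.

Every $x\in H$ can be written as $\lambda_1e_1+\lambda_2e_2$, where $e_1,e_2$ are orthogonal minimal tripotents, $\lambda_i\geq0$ and $\lambda_1\lambda_2=|Q(x)|$. Hence a non-zero $x$ has rank $4r$ if $Q(x)\neq0$, and $2r$ otherwise. The tripotent $e=e_1+e_2$ satisfies $ee^*y+ye^*e=2y$ for all $y\in H$. Here $ee^*$ and $e^*e$ are orthogonal projectors, so comparison of norms gives $ee^*y=y$. Thus $U$ is the support of $e$, and $\dim U=4r$.
\end{proof}

\begin{definition}
A Cartan factor $H\subset\Lambda^2V$ with support $U$ is {\bf large} if it is of type ${\rm III}_p$ with $p\geq3$, ${\rm II}_p$ with $p\geq5$, ${\rm I}_{p,q}$ with $2\leq p\leq q$ and $q\geq3$, or ${\rm IV}_k$ with $k\in\{5,6\}$ and $\dim U=4$. Otherwise it is {\bf small}.
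\end{definition}

\begin{corollary}\label{small}
A small factor satisfies $\dim H\leq\dim U$.
\end{corollary}
\begin{proof}
For ${\rm I}_{1,q}$, Theorem \ref{reps} shows that the maps $U^*\to U$ contain a block $\Lambda^{j-1}\C^q\to\Lambda^j\C^q$. One of these two spaces has dimension at least $q$. For ${\rm IV}_k$ use Lemma \ref{spin} when $k\leq6$, and Proposition \ref{Clifford} when $k\geq7$.
\end{proof}

The large factors have normal forms. To state them, let $W=\C^w$. For columns $\theta,\varphi$ of $w$ elements of $V$ and a $w\times w$ matrix $\varepsilon$, put $\varepsilon(\theta,\varphi)=\sum\varepsilon_{ij}\theta^i\wedge\varphi^j$ and $\langle\theta,\varphi\rangle=\sum\theta^i\wedge\varphi^i$.

\begin{lemma}\label{normal}
Let $H\subset\Lambda^2V$ be a large factor or a factor ${\rm III}_2$, with support $U$. Let $G\subset GL(U)$ be the group fixing every element of $H$.
\begin{enumerate}
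\item[(a)] For ${\rm III}_p$, the space $U$ has a basis consisting of columns $\theta^1,\dots,\theta^p$ in which $x\in H$ equals $\sum x_{ab}\,\varepsilon(\theta^a,\theta^b)$. Here $\varepsilon$ is skew and invertible, and $G=Sp(W)$.
\item[(b)] For ${\rm II}_p$ the same holds with $\varepsilon$ symmetric and $G=O(W)$.
\item[(c)] For ${\rm I}_{p,q}$ there is a basis of columns $\theta^1,\dots,\theta^p,\varphi^1,\dots,\varphi^q$ in which $x=\sum x_{ab}\langle\theta^a,\varphi^b\rangle$, and $G=GL(W)$.
\item[(d)] For ${\rm IV}_k$ there is a non-degenerate $\Sigma\in\Lambda^2U$ such that $H$ contains all $\beta\in\Lambda^2U$ with $\beta\wedge\Sigma=0$, and $G=\{\pm1\}$.
\end{enumerate}
In (a)--(c) the group acts on all $\theta^a$ by the same matrix, and on the $\varphi^b$ by its inverse transpose.
\end{lemma}
\begin{proof}
In cases (a)--(c) we have a version of Schur's lemma. If $xA=Bx$ for all $x$, then $A$ preserves the kernel of every $x$ of minimal rank, so $A$ and $B$ are the same scalar. In case (c), if $xA=Bx^t$ for all $x$, then taking $x$ of rank one gives $A=B=0$.

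By Theorem \ref{reps}, the map $U^*\to U$ given by $x$ has the form $\rho(x)\Phi$, where $\Phi$ is invertible and $\rho(x)$ is $x\otimes1$ or $(x\otimes1)\oplus(x^t\otimes1)$. This map is skew, that is, $\rho(x)\Phi=-\Phi^t\rho(x)^t$. By Schur's lemma $\Phi$ acts only on the multiplicity spaces, which gives the normal forms. The same lemma applied to $g\rho(x)\Phi=\rho(x)\Phi(g^t)^{-1}$ gives $G$.

In case (d) the Pfaffian on $\Lambda^2U=\C^6$ restricts to a non-degenerate form on $H$, which gives $\Sigma$. An element of $G$ has determinant 1. Its image in $SO(6)=SL(4)/\pm1$ fixes a non-degenerate hyperplane pointwise, so it is trivial.
\end{proof}

For $S\subset V$, denote by $(S)$ the ideal generated by $S$ in $\Lambda^\bullet V$. We shall repeatedly use two facts, both seen by expansion in a basis.
\begin{enumerate}
\item[(E1)] Let $S_1,S_2,S_3$ be independent subspaces. A 2-form in $(S_1)\cap(S_2)$ lies in $S_1\wedge S_2$. If it also lies in $(S_3)$, it is zero.
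\item[(E2)] If $\beta_j\in\Lambda^rS$ are linearly independent and $\sum\psi_j\wedge\beta_j=0$, then $\psi_j\in(S)$ for all $j$.
\end{enumerate}

\subsection{Flatness of large factors}\label{flatness}

Fix a formal metric on $M$. Let $V=T^*M\otimes\C$, and let $\cH$ be the space of complex harmonic 2-forms. A subbundle $S\subset V$ is called {\bf integrable} if the differentials of its sections lie in $(S)$. For real forms, the first part of the next lemma and the constancy of rank are due to Grosjean and Nagy (\cite[\S4]{GN}).

\begin{lemma}\label{harmonic}
The space $\cH$ is closed under the triple product, and evaluation at any point is injective on $\cH$. Every $\alpha\in\cH$ has constant rank. Its support $S$ and the Hermitian complement $S^\perp$ are integrable.
\end{lemma}
\begin{proof}
By Theorem \ref{Kot}, a harmonic form with a zero vanishes identically. Applied to $\alpha$ and its powers, this gives injectivity and constancy of rank.

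For real $\beta\in\cH$, the adjoint $\Lambda_\beta$ of multiplication by $\beta$ is $\pm*(\beta\wedge*\,\cdot)$, so it preserves harmonic forms. The first claim follows from the identity
\[
\Lambda_\beta(\alpha\wedge\gamma)=(\Lambda_\beta\alpha)\gamma+(\Lambda_\beta\gamma)\alpha-2\{\alpha,\beta,\gamma\},
\]
in which the functions $\Lambda_\beta\alpha$ and $\Lambda_\beta\gamma$ are constant.

If $\rk\alpha=2r$, then $\alpha^r$ and $*\bar\alpha^r$ are closed, nowhere zero, decomposable forms with supports $S$ and $S^\perp$. The support of such a form $\mu$ is integrable, because $\xi\wedge\mu=0$ implies $d\xi\wedge\mu=0$.
\end{proof}

Let $H\subset\cH$ be a subtriple of one of the types in Lemma \ref{normal}. Its support $U$ is a subbundle of $V$. Fix a normal form at one point, and call a local frame of $U$ {\bf adapted} if all elements of $H$ have the coefficients of this normal form in it.

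Smooth adapted frames exist near every point. Indeed, it suffices to know that the evaluation maps $H\to\Lambda^2V_x$ lie in a single $GL(n,\C)$-orbit. In cases (a)--(c) this holds because $w$ is determined by the ranks of the forms. In case (d) the evaluations take $Q$ to a multiple of the Pfaffian. By Witt's theorem such embeddings form at most two orbits, each open and closed, and $M$ is connected.

\begin{definition}
We say that $H$ is {\bf flat} if near every point it has an adapted frame consisting of closed 1-forms.
\end{definition}

The next lemma is a version of Chern's construction of the connection of a 3-web (\cite{Ch}). For $s\in\C^p$ we write $\theta^s=\sum s_a\theta^a$.

\begin{lemma}\label{web}
Let $\theta^1,\dots,\theta^p$, $p\geq2$, be columns of $w$ complex 1-forms, with all entries pointwise independent. Assume that $d\theta^s\in(\theta^s)$ for every $s$. Then there is a unique matrix $A$ of 1-forms such that
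\[
d\theta^a=A\wedge\theta^a,\qquad a=1,\dots,p.
\]
The entries of $F=dA-A\wedge A$ lie in $(\theta^1)\cap(\theta^2)$. If $p\geq3$, then $F=0$.
\end{lemma}
\begin{proof}
By (E2), $A\wedge\theta^a=0$ implies that the entries of $A$ lie in the span of $\theta^a$. This proves uniqueness.

Let $p=2$, and write $d\theta^a=A_a\wedge\theta^a$. For a tensor $B$ put $B(\theta)^i_j=\sum_r B^i_{jr}\theta^r$. Modulo $\theta^1+\theta^2$ we have $(A_1-A_2)\wedge\theta^1\equiv0$. Cartan's lemma gives
\[
A_1-A_2=C(\theta^1)+B(\theta^1+\theta^2),
\]
with $C$ symmetric in its lower indices. We are free to add $C'(\theta^a)$ to $A_a$ for any symmetric $C'$, so we may assume that $C=0$ and $B$ is skew. Modulo $\theta^1-\theta^2$ we then have $0\equiv d(\theta^1-\theta^2)\equiv2B(\theta^1)\wedge\theta^1$. Hence $B=0$ and $A_1=A_2$.

For $p\geq3$, each pair of columns now has its matrix $A_{ab}$. The differences $A_{ab}-A_{ac}$, $A_{ac}-A_{bc}$, $A_{bc}-A_{ab}$ have entries in the spans of $\theta^a$, $\theta^c$, $\theta^b$ respectively. Their sum is zero, so each of them is zero.

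Finally, $d^2\theta^a=0$ gives $F\wedge\theta^a=0$. The claims about $F$ follow from (E2) and (E1).
\end{proof}

\begin{proposition}\label{matrix}
A large factor $H\subset\cH$ of type (a), (b) or (c) is flat. For a factor ${\rm III}_2$, the hypothesis of Lemma \ref{web} holds in any adapted frame, $A$ takes values in $\mathfrak{sp}(W)$, and the factor is flat if $F=0$.
\end{proposition}
\begin{proof}
In each case we show that Lemma \ref{web} applies and that the resulting connection takes values in the Lie algebra of $G$. If its curvature vanishes, then locally $A=dg\,g^{-1}$ with $g$ in $G$, and $g^{-1}$ transforms the frame into a closed adapted frame.

(a) The span of $\theta^s$ is the support of $\varepsilon(\theta^s,\theta^s)\in H$, so it is integrable. Put $\psi=A^t\varepsilon+\varepsilon A$. Closedness of $\varepsilon(\theta^a,\theta^a)$ means that $\sum\psi_{ij}\wedge\theta^{ai}\wedge\theta^{aj}=0$. The matrix $\psi$ is skew, so by (E2) its entries lie in the span of $\theta^a$ for each $a$. Thus $\psi=0$. This argument works for all $p\geq2$.

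(b) The forms $\varepsilon(\theta^s,\theta^t)$ show that $d\theta^s\in(\theta^s,\theta^t)$ whenever $s,t$ are independent. Applying (E1) modulo $\theta^s$ gives $d\theta^s\in(\theta^s)$. As before, the entries of $\psi$ lie in the span of $\theta^a,\theta^b$ for every pair $a\neq b$, so $\psi=0$.

(c) The forms $\langle\theta^s,\varphi^t\rangle$ show that $d\theta^s$ and $d\varphi^t$ lie in $(\theta^s,\varphi^t)$ for all non-zero $s,t$. Since $q\geq3$, (E1) gives $d\theta^s\in(\theta^s)$. If $p\geq3$, it also gives $d\varphi^t\in(\varphi^t)$.

To get the last inclusion for $p=2$ we use the metric. After a unitary change of basis in $\C^q$ we may take $\varphi^t=\varphi^3$. By (E1), modulo $\varphi^3$ the entries of $d\varphi^3$ are combinations of the forms $\theta^{1i}\wedge\theta^{2j}$. Let $S$ be the support of $\langle\theta^1,\varphi^1\rangle+\langle\theta^2,\varphi^2\rangle$. The two summands are orthogonal to $\langle\theta^2,\varphi^3\rangle$ and $\langle\theta^1,\varphi^3\rangle$ respectively, so the entries of $\varphi^3$ lie in $S^\perp$. Since $S^\perp$ is integrable, $d\varphi^3$ has no component in $\Lambda^2S$. Therefore $d\varphi^3\in(\varphi^3)$.

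Lemma \ref{web} now gives $d\theta^a=A\wedge\theta^a$ and $d\varphi^b=B\wedge\varphi^b$, and $B$ has zero curvature because $q\geq3$. Closedness of $\langle\theta^a,\varphi^b\rangle$ puts the entries of $A^t+B$ in the span of $\theta^a,\varphi^b$ for all $a,b$. Hence $A=-B^t$.
\end{proof}

In the remaining case we need the compactness of $M$ once more.

\begin{proposition}\label{four}
Let $H\subset\cH$ be a factor of type (d) which is equal or orthogonal to its complex conjugate. Then $H$ is flat.
\end{proposition}
\begin{proof}
On a covering of $M$ of degree at most two there is a global adapted frame $\theta^1,\dots,\theta^4$. Call a form constant if it has constant coefficients in this frame. We take $\Sigma$ constant.

Since $U$ is integrable, $d\Sigma\in\Lambda^2U\wedge V$. For constant $\beta$ with $\beta\wedge\Sigma=0$ we have $\beta\wedge d\Sigma=0$. Also $\Sigma\wedge d\Sigma=0$, because $\Sigma^2$ is the square of an element of $H$. The wedge product on $\Lambda^2U$ is non-degenerate, so $d\Sigma\in\Lambda^3U$. Write $d\Sigma=\lambda\wedge\Sigma$ with $\lambda\in U$, and define $v\in U^*$ by $\iota_v\Sigma=\lambda$. We claim that every constant 1-form $\xi$ satisfies
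\begin{equation}\label{dxi}
d\xi=\tfrac14\lambda\wedge\xi+\tfrac12\xi(v)\Sigma .
\end{equation}

By the Leibniz rule, the right hand side assigns to a constant 2-form $\beta$ the value $\frac12(\lambda\wedge\beta+\iota_v\beta\wedge\Sigma)$. This is zero if $\beta\wedge\Sigma=0$, and is $\lambda\wedge\Sigma$ if $\beta=\Sigma$. Hence the difference $R\xi$ of the two sides of \eqref{dxi} satisfies $R\xi\wedge\eta=\xi\wedge R\eta$ for all constant $\xi,\eta$. In particular $R\theta^i\in(\theta^i,\theta^j)$ for $j\neq i$. By (E1), $R\theta^i=a_i\wedge\theta^i$, and then $(a_i+a_j)\wedge\theta^i\wedge\theta^j=0$.

Extend the $\theta^i$ to a frame of $V$, choose a member $\nu$ of it, and let $c_i$ be the coefficient of $\nu$ in $a_i$. Then $c_i+c_j=0$ for distinct $i,j$ with $\theta^i,\theta^j\neq\nu$. There are at least three such indices, so these $c_i$ vanish. Thus $R=0$, proving \eqref{dxi}.

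It remains to show that $\lambda=0$. For $k=6$ the form $\Sigma$ is closed, so let $k=5$. Take a constant $\xi\neq0$, put $f=\xi(v)$, and define $u\in U^*$ by $\iota_u\Sigma=\xi$. Differentiating \eqref{dxi} and multiplying by $\xi$, we get
\[
(df+\tfrac34f\lambda)\wedge\xi\wedge\Sigma=0 .
\]
The form $\xi\wedge\Sigma$ is decomposable, and its support is the annihilator of $u$ in $U$. Moreover, $\lambda(u)=-f$. Therefore a real vector field $X$ whose image in $U^*$ is $cu$, with $c$ constant, satisfies
\begin{equation}\label{Riccati}
Xf=\tfrac34cf^2 .
\end{equation}
If $U$ is orthogonal to $\bar U$, such a field exists for every $c\in\C$. If $H=\bar H$, the space of constant 1-forms is stable under conjugation, since $G$ is finite. We then take $\Sigma$ and $\xi$ real and $c=1$.

In both cases we can make $cf$ real at a given point, with $c\neq0$. Unless $f$ vanishes there, the solution of \eqref{Riccati} blows up in finite positive or negative time. This is impossible on a closed manifold. Hence $v=0$ and $\lambda=0$.
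\end{proof}

\subsection{Applications to topology}\label{topology}

\begin{proposition}\label{affine}
Let $H_1,\dots,H_r\subset\cH$, $r\geq1$, be mutually orthogonal flat factors which are permuted by conjugation. Let $\ell$ be the sum of the ranks of their supports. Then $M$ has a transversely affine foliation of codimension $\ell$, the group $\pi_1(M)$ is infinite, and $\chi(M)=0$.
\end{proposition}
\begin{proof}
Two closed adapted frames of $H_i$ differ by a locally constant element $g$ of the group $G_i$ of Lemma \ref{normal}. In case (d) the group is finite. In the other cases $dg\wedge\theta^1=dg\wedge\theta^2=0$, and (E2) gives $dg=0$.

These frames therefore span a local system $\cL_i$ of closed 1-forms. It is also spanned by any closed frame of the support in which $H_i$ has constant coefficients, so conjugation permutes the $\cL_i$. Thus $\bigoplus\cL_i$ is the complexification of a real local system $\cL$ of rank $\ell$, with pointwise independent local generators. Their primitives are submersions to $\R^\ell$ with affine transition maps. On the universal cover they define a global submersion to $\R^\ell$, so this cover is not compact.

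The monodromy of $\cL$ lies in $\prod G_i$. By Lemma \ref{normal}, the commutant of this group is a product of complex matrix algebras of size at least 2. It is stable under conjugation. Its real form is semisimple and non-commutative, so it contains an element $j\neq0$ with $j^3=-j$. The image of $j$ is a non-zero subbundle of $T^*M$ which is a flat complex vector bundle. Its real Euler class vanishes, and so does that of $T^*M$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{structure}:}
Decompose $\cH$ into Cartan factors. They are permuted by conjugation, and their supports are orthogonal. The large factors are flat by Propositions \ref{matrix} and \ref{four}. Let $\ell$ be the total rank of their supports. Their total dimension is at most $\binom\ell2$. By Corollary \ref{small}, applied at one point, the small factors have total dimension at most $n-\ell$. If $\ell>0$, apply Proposition \ref{affine}. $\blacksquare$

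\medskip

We also obtain a restriction on the cup product.

\begin{corollary}\label{volume}
Let $M$ be as in Corollary \ref{linear}, with $n=2m$. Assume that the polynomial $P(\alpha)=\int_M\alpha^m$ on $H^2(M,\C)$ is non-zero. Then $\cH$ is a sum of one-dimensional factors and spin factors, whose supports span $V$. The polynomial $P$ is a product of positive powers of linear and non-degenerate quadratic forms, one on each factor.
\end{corollary}
\begin{proof}
There are no large factors. Since $\alpha^m$ is harmonic, $P$ is proportional to the Pfaffian at any point. Hence the supports span $V$, and $P$ is a product of the Pfaffians of the factors. All non-zero elements of ${\rm I}_{1,q}$ are multiples of tripotents, so they have the same rank. The Pfaffian of such a factor thus has no non-trivial zeros, which forces $q=1$. For a spin factor the Pfaffian is a constant times a power of $Q$, by Lemma \ref{spin}.
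\end{proof}

\subsection{Applications to K\"ahler geometry}\label{kahler}

Assume now that the formal metric is K\"ahler, with K\"ahler form $\omega$. Real $(1,1)$-forms are identified with Hermitian operators on $T^{1,0}M$, and $\{\alpha,\omega,\gamma\}$ becomes the Jordan product. So the real harmonic $(1,1)$-forms are a Euclidean Jordan algebra. Its simple ideals act on mutually orthogonal subbundles of $T^{1,0}M$.

Consider a simple ideal $J$ which is a spin factor of dimension $k\geq3$, acting on a subbundle $E$. It is spanned by its unit and $k-1$ anticommuting Hermitian involutions. Hence the complex rank of $E$ is an even number $2w$ divisible by $2^{\lfloor(k-1)/2\rfloor}$.

The unit and two of the involutions span a copy of the real symmetric $2\times2$ matrices. Let $H\subset\cH$ be its complexification. Locally there are columns $\xi^1,\xi^2$ of $(1,0)$-forms, giving a unitary coframe of $E$, such that
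\[
H=\Big\{\sum x_{ab}\,\langle\xi^a,\bar\xi^b\rangle\ :\ x=x^t\Big\}.
\]
They are determined by the two involutions up to the simultaneous action of $U(w)$. Thus $H$ is a factor ${\rm III}_2$ with adapted frame $\theta^a=(\xi^a,\bar\xi^a)$. The matrix $A$ of Proposition \ref{matrix} is unique, hence real, and we obtain
\begin{equation}\label{structure-eq}
d\xi^a=B\wedge\xi^a+\tau\wedge\bar\xi^a,\qquad a=1,2,
\end{equation}
with $B$ skew-Hermitian and $\tau$ symmetric. Since $d\xi^a$ has no $(0,2)$-part, (E2) shows that $\tau$ is of type $(1,0)$. It plays the role of the twist of a Monge--Amp\`ere foliation (\cite{Bu}).

Write $\omega_a=\sqrt{-1}\langle\xi^a,\bar\xi^a\rangle$, and let $E_a$ be the orthogonal complement of $\ker\omega_a$. Regard $E=E_1\oplus E_2$ as a real distribution. By Lemma \ref{harmonic}, $E_1$, $E_2$ and $E$ are tangent to foliations. Fix $a$, and define a tensor $T$ and Hermitian matrices $K,L$ by
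\[
\tau^{ij}|_{E_a}=\sum_\mu T^{ij}_\mu\xi^{a\mu},\qquad
K^i_r=\sum_{j,\mu}T^{ij}_\mu\overline{T^{rj}_\mu},\qquad
L^\mu_\nu=\sum_{i,j}\overline{T^{ij}_\mu}\,T^{ij}_\nu .
\]
Let $D=D'+D''$ be the unitary connection $d-B$ along the leaves of $E_a$, split into types.

\begin{lemma}\label{Bochner}
We have $D''_{\bar\nu}T^{ij}_\mu=\sum_rT^{ij}_rT^{r\nu}_\mu$ and
\begin{equation}\label{integral}
\int_M|D'T|^2=2\int_M\big(\tr KL-\tr K^2\big).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{web}, the curvature $F$ vanishes on the leaves of $E_a$. On these leaves we therefore have $D\tau=0$ and $dB-B\wedge B=\tau\wedge\bar\tau$. Together with \eqref{structure-eq}, the $(1,1)$-part of $D\tau=0$ gives the formula for $D''T$. It follows that $|D''T|^2=\tr KL$.

The curvature $D^2$ acts on columns as $-\tau\wedge\bar\tau$. Let $R$ be the sum of its coefficients at the forms $\xi^{a\mu}\wedge\bar\xi^{a\mu}$. Then $R$ acts as $-K$ on each upper index of $T$, and dually on the lower one. Hence
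\[
(RT,T)=-2\tr K^2+\tr KL .
\]
The leafwise 1-form $(DT,T)$ is globally defined. Extend it to a 1-form $\gamma$ on $M$. Since $*\omega_a$ is closed, $\int_Md\gamma\wedge*\omega_a=0$. The integrand depends only on the restriction of $\gamma$ to the leaves, and is a non-zero constant multiple of $(RT,T)-|D'T|^2+|D''T|^2$. This gives \eqref{integral}.
\end{proof}

\begin{proposition}\label{Kflat}
If $k>2w$, then $H$ is flat.
\end{proposition}
\begin{proof}
Since $2^{\lfloor(k-1)/2\rfloor}$ divides $2w$, either $w=1$, or $w=2$ and $k\geq5$. We first show that $T=0$.

If $w=1$, then $K=L$, and \eqref{integral} gives $D'T=0$. The $(0,1)$-derivative of $|T|^2$ along the leaves is then $|T|^2T$. It vanishes at a maximum of $|T|^2$, so $T=0$.

Let $w=2$ and $k\geq5$. Then $J$ contains two further anticommuting involutions. We can choose the coframe so that the corresponding harmonic forms span the space of forms
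\[
\kappa_c=c(\xi^1,\bar\xi^2)-c(\xi^2,\bar\xi^1),
\]
where $c$ is a constant real symmetric traceless $2\times2$ matrix. Take $c=\operatorname{diag}(1,-1)$, and restrict $d\kappa_c=0$ to the subspace of $E$ where $\xi^{12}=\xi^{22}=0$. The terms with $B$ cancel, and \eqref{structure-eq} gives
\[
\tau^{11}\wedge\bar\xi^{11}\wedge\bar\xi^{21}+\bar\tau^{11}\wedge\xi^{11}\wedge\xi^{21}=0 .
\]
The summands have different types, so $T^{11}_1=0$. Real rotations of the coframe show that $\sum T^{ij}_\mu x_ix_jx_\mu=0$ for all $x\in\R^2$. Hence the total symmetrization of $T$ is zero, and
\[
T^{ij}_\mu=Y^i\epsilon_{j\mu}+Y^j\epsilon_{i\mu},\qquad Y\in\C^2,
\]
where $\epsilon$ is the standard skew $2\times 2$ matrix. The eigenvalues of $K$ are $5|Y|^2$ and $|Y|^2$, and those of $L$ are $4|Y|^2$ and $2|Y|^2$. Thus
\[
\tr KL-\tr K^2\leq(22-26)|Y|^4,
\]
and \eqref{integral} gives $Y=0$.

This applies to both $a=1$ and $a=2$, so $\tau|_E=0$. On the leaves of $E$, the matrix $F$ is therefore block diagonal, with blocks $F_0=dB-B\wedge B$ and $\bar F_0$. Since $F_0\wedge\xi^1=F_0\wedge\xi^2=0$, (E2) and (E1) show that $F_0$ has type $(2,0)$. It is also skew-Hermitian, hence zero. By Lemma \ref{web}, $F$ is determined by its restriction to $E$. So $F=0$, and $H$ is flat.
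\end{proof}

\noindent{\bf Proof of Theorem \ref{Kahler}:}
Assume that $\pi_1(M)$ is finite or $\chi(M)\neq0$. By Proposition \ref{affine}, $\cH$ contains no flat factor stable under conjugation.

A simple Jordan algebra of Hermitian operators is $\R$, a spin factor, or the algebra of Hermitian $p\times p$ matrices over $\R$, $\C$ or $\mathbb H$ with $p\geq3$. The last three complexify to ${\rm III}_p$, ${\rm I}_{p,p}$ and ${\rm II}_{2p}$, and are excluded by Proposition \ref{matrix}. By Proposition \ref{Kflat}, every remaining ideal has dimension at most the complex rank of the bundle on which it acts. Summing over the ideals gives $h^{1,1}\leq m$.

Let $M$ be simply connected. The metrics on its de Rham factors are formal and $b_2$ is additive, so we may assume that $M$ is irreducible. If $h^{2,0}=0$ we are done. Otherwise Theorem \ref{Nagy} shows that the metric is hyperk\"ahler, hence Ricci-flat. By Sekigawa's theorem (\cite{Se}), a compact almost K\"ahler Einstein manifold with non-negative scalar curvature is K\"ahler. Using Theorem \ref{Nagy} again, we see that all harmonic 2-forms are parallel, so $b_2=3$. Then $M$ is not a K3 surface, and $m\geq4$. $\blacksquare$

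\subsection{Applications to hyperk\"ahler manifolds}\label{hyper}

Let $X$ be a compact, simply connected hyperk\"ahler manifold of complex dimension $2r$ with $h^{2,0}=1$. By Fujiki's theorem (\cite{F}), $\int_X\alpha^{2r}$ is a non-zero multiple of the $r$-th power of a non-degenerate quadratic form on $H^2(X)$.

\begin{proposition}\label{divisible}
If $X$ is geometrically formal and $b_2(X)\geq7$, then $r$ is even and $c_2(X)$ is divisible by 4 modulo torsion.
\end{proposition}
\begin{proof}
By Corollary \ref{volume}, $\cH$ is a single spin factor with support $V$. Proposition \ref{Clifford} gives a global action on $TX\otimes\C$ of the Clifford algebra on six generators, which is the algebra of $8\times8$ matrices. Hence $TX\otimes\C\cong N^{\oplus8}$ for a complex bundle $N$ of rank $r/2$. Modulo torsion, $c_1(N)=0$ and $2c_2(X)=c_2(TX\otimes\C)=8c_2(N)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{HK}:}
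All these manifolds have $b_2\geq7$. The K3 surface and the O'Grady manifolds have $r=1,3,5$, so it remains to treat the two series with $r$ even.

Each of these deformation classes has a member containing $\C P^r$. For the Hilbert scheme, take the $r$-th symmetric power of a smooth rational curve. For the generalized Kummer variety, take the divisors of degree $r+1$ with sum zero on an elliptic curve in the abelian surface. This $\C P^r$ is Lagrangian, so its normal bundle is its cotangent bundle. The total Chern class of $X$ restricts to $(1-h^2)^{r+1}$, where $h$ is the hyperplane class. Thus $c_2(X)$ restricts to an odd multiple of $h^2$, which contradicts Proposition \ref{divisible}. $\blacksquare$

\section{Concluding remarks and open questions}

\subsection{Small factors on manifolds}

Small factors need not be flat, even when they have dimension greater than one.

\begin{example}
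The binary tetrahedral group $\Gamma$ acts faithfully and symplectically on a K3 surface $S$, and $H^2(S,\R)^\Gamma$ has dimension 3 (\cite{Mu}). Choose an invariant Ricci-flat K\"ahler metric. The group also acts freely on the round $S^3$. All harmonic forms on $(S\times S^3)/\Gamma$ are parallel, so its metric is formal. This 7-manifold has finite fundamental group, and $\cH$ is a spin factor ${\rm IV}_3$ with support of rank 4.
\end{example}

\subsection{Open questions}

\begin{question}\label{half}
Does every simply connected geometrically formal manifold satisfy $b_2\leq n/2$?
\end{question}

A counterexample must have a small factor with $\dim H>\frac12\dim U$. Two cases which our arguments do not exclude are an indefinite real form of ${\rm IV}_3$ with $\dim U=4$, and ${\rm I}_{1,q}$ with $q\geq2$ and $\dim U=q+1$.

\begin{question}
Let $M$ be simply connected, with a formal K\"ahler metric. Can the Jordan algebra of harmonic $(1,1)$-forms have a spin factor as an ideal? If $b_2(M)=m$, is $M$ a product of projective lines?
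\end{question}

\begin{question}
Is there a compact, simply connected hyperk\"ahler manifold of positive dimension which is geometrically formal?
\end{question}

\end{document}
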